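\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\lz}{\lambda}
\newcommand{\gz}{\gamma}
\newcommand{\dz}{\delta}
\newcommand{\ez}{\varepsilon}
\newcommand{\oz}{\omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{\Large\bf Sharp decay conditions for the existence of hyperbolic motions to the generalized $N$-body system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu, Yan and Zhou constructed hyperbolic motions, with prescribed initial configuration and prescribed asymptotic velocity, for nonnegative pair potentials dominated at large distances by a function $f$. For nonincreasing $f$ their condition is $\int^\infty\sqrt{f(s)}\,ds/s<\infty$. We extend their theorem to a larger class of potentials. For central potentials the condition becomes $\int^\infty f(s)\,ds/s<\infty$. For attractive central forces no rate of decay is needed, and every nonzero asymptotic velocity, with or without collisions, is attained by a geodesic ray of Ma\~n\'e's potential.

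We also prove that both integral conditions are optimal, the second one for $N\ge3$. Whenever the integral diverges, there is a smooth potential in the corresponding class, dominated by $f$, for which the equations of motion have no hyperbolic solution at all.

\medskip\noindent
{\it 2020 Mathematics Subject Classification:} 70F10, 70H20, 37J51, 53C22.

\noindent
{\it Key words:} hyperbolic motion, $N$-body problem, Ma\~n\'e's potential, Dini condition.
\end{abstract}

\tableofcontents

\section{Introduction}

Consider $N\ge2$ bodies in $\R^d$, $d\ge2$, with masses $m_i>0$. For a configuration $x=(x_1,\dots,x_N)\in\R^{dN}$ write $x_{ij}=x_i-x_j$, and let $\Omega$ be the set of configurations with $x_{ij}\ne0$ for all $i<j$. We equip $\R^{dN}$ with the mass product $\la x,y\ra=\sum_im_i\,x_i\cdot y_i$ and its norm $\|\cdot\|$, and we take gradients with respect to this product. The generalized $N$-body system is
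\begin{equation}\label{ode}
\ddot x=\nabla F(x).
\end{equation}
The classical problem is the case $F=U:=\sum_{i<j}m_im_j|x_{ij}|^{-1}$. In the terminology of Chazy \cite{Ch}, a motion is \emph{hyperbolic along} $a\in\Omega$ if $x(t)=at+o(t)$ as $t\to\infty$. The basic existence result is due to Maderna and Venturelli \cite{MV}.

\begin{thm}[\cite{MV}]
Let $F=U$. For every $x_0\in\R^{dN}$ and every $a\in\Omega$, there is a hyperbolic motion along $a$ that starts from $x_0$.
\end{thm}

Liu, Yan and Zhou \cite{LYZ} found a geometric proof which applies to much more general potentials. We work in their setting throughout:
\begin{equation}\label{F}
F(x)=\sum_{i<j}F_{ij}(x_i,x_j),\quad
\begin{array}{l}F_{ij}\ge0\text{ is lower semicontinuous and locally}\\ \text{bounded off the diagonal of }\R^d\times\R^d.\end{array}
\end{equation}
On the diagonal, $F_{ij}$ is defined as its lower limit, which may be $+\infty$. For $\lz>0$ and an absolutely continuous curve $\gz:[0,\sigma]\to\R^{dN}$, set
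\[
A_\lz(\gz)=\int_0^\sigma\Big[\frac12\|\dot\gz\|^2+F(\gz)+\lz\Big]dt .
\]
Ma\~n\'e's potential $m_\lz(x,y)$ is the infimum of $A_\lz$ over all such curves from $x$ to $y$, with $\sigma$ free. We call a minimizer an \emph{$m_\lz$-geodesic}. A curve on $[0,\infty)$ is an \emph{$m_\lz$-geodesic ray} if each of its restrictions to an interval $[0,\sigma]$ is an $m_\lz$-geodesic. The set $\widetilde\Omega\supset\Omega$ of \emph{admissible} configurations consists of the points at finite $m_\lz$-distance from $\Omega$; it does not depend on $\lz$.

If $F\in C^2(\Omega)$, a geodesic solves \eqref{ode} with energy $\lz$ wherever it is free of collisions. In particular a hyperbolic geodesic ray is a solution for all large times. It is a solution on $(0,\infty)$ whenever geodesics have no interior collisions. This is so for $F=U$ by Marchal's theorem \cite{Mar,FT}, and further singularities with this property are listed in \cite[(E1)--(E7)]{LYZ}.

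\begin{thm}[{\cite[Theorem 1.4]{LYZ}}]\label{old}
Let $F$ be as in \eqref{F}. Suppose that $F_{ij}(z,w)\le f(|z-w|)$ for $|z-w|\ge2$, where $f$ is continuous and
\begin{equation}\label{oldcond}
\sum_{k\ge1}\Big(2^{-k}\int_{2^k}^{2^{k+1}}f(s)\,ds\Big)^{1/2}<\infty .
\end{equation}
Then for all $\lz>0$, $x_0\in\widetilde\Omega$ and $a\in\Omega$ with $\|a\|^2=2\lz$, there is an $m_\lz$-geodesic ray $\gz$ with $\gz(0)=x_0$ and $\gz(t)=at+o(t)$.
\end{thm}

Later work has concentrated on homogeneous potentials. For these, Yu \cite{Yu} simplified the proof in \cite{LYZ}. Newtonian motions whose asymptotic velocity has collisions were constructed by Burgos \cite{Bu} and, with the velocity prescribed, by Polimeni and Terracini \cite{PT}. The latter result was extended to other degrees of homogeneity by Berti, Polimeni and Terracini \cite{BPT}, and to all degrees in $(-2,0)$ by Wu \cite{Wu}. These papers also give precise expansions, but they treat only power laws. Classical scattering theory \cite{De,DG,FKM} allows general long-range potentials under integrability conditions on the \emph{force}, and it does not prescribe an arbitrary initial configuration. As far as we know, \eqref{oldcond} has not been weakened, nor shown to be necessary. It excludes even the attractive pair potential $[\log(2+|x_{ij}|)]^{-2}$.

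Our first result requires \eqref{oldcond} only for the part of $F$ that is rough in the directions which preserve the mutual distance. We use the following hypothesis.

\medskip\noindent
{\bf (H1)} There are a summable sequence $\oz_k>0$ and Borel functions $f\ge0$ and $V_{ij}$, with $V_{ij}(z,w)\to0$ uniformly as $|z-w|\to\infty$, such that the following hold for all $k\ge k_0$, whenever $|z-w|$ and $|z'-w'|$ belong to $[2^k,2^{k+1}]$:
\begin{gather}
V_{ij}(z,w)\le F_{ij}(z,w)\le V_{ij}(z,w)+f(|z-w|),\qquad 2^{-k}\int_{2^k}^{2^{k+1}}f(s)\,ds\le\oz_k^2,\label{Ha}\\
|V_{ij}(z,w)-V_{ij}(z',w')|\le\oz_k,\label{Hb}\\
|V_{ij}(z,w)-V_{ij}(z',w')|\le\oz_k2^{-k}\big(|z-z'|+|w-w'|\big)\quad\text{if }|z-w|=|z'-w'|.\label{Hc}
\end{gather}

\begin{thm}\label{T1}
Let $F$ be as in \eqref{F} and satisfy {\rm(H1)}. Then for all $\lz>0$, $x_0\in\widetilde\Omega$ and $a\in\Omega$ with $\|a\|^2=2\lz$, there is an $m_\lz$-geodesic ray $\gz$ with $\gz(0)=x_0$ and $\gz(t)=at+o(t)$ as $t\to\infty$.
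\end{thm}

Theorem \ref{old} is the case $V_{ij}=0$. If $F_{ij}$ is \emph{central}, that is, a function of $|z-w|$, we may take $V_{ij}=F_{ij}$ and $f=0$. Then \eqref{Hc} is automatic. It therefore suffices that $F_{ij}$ tend to $0$ and that its oscillations on the intervals $[2^k,2^{k+1}]$ be summable.

The second result removes the restriction $a\in\Omega$. Its main hypothesis is one-sided.

\medskip\noindent
{\bf (H2)} $F_{ij}(z,w)=\Phi_{ij}(z-w)$, where $\Phi_{ij}(z)\to0$ as $|z|\to\infty$, and $\Phi_{ij}(z)$ either stays bounded or tends to $\infty$ as $z\to0$. Moreover, there is a summable sequence $\oz_k>0$ such that, for all large $k$,
\begin{equation}\label{H2}
\Phi_{ij}(z+h)\le\Phi_{ij}(z)+\oz_k^2+\oz_k2^{-k}|h|
\end{equation}
whenever $2^k\le|z|\le2^{k+1}$, $|h|\le|z|$ and $h\cdot z\ge\frac12|h||z|$.

\medskip
Condition \eqref{H2} holds for each of the following, and for their sums: a nonincreasing function of $|z|$; a function $0\le\Phi\le f(|z|)$ with $f$ nonincreasing and satisfying \eqref{oldcond}; a function with $\int^\infty\sup_{|z|\ge s}|\nabla\Phi(z)|\,ds<\infty$.

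\begin{thm}\label{T2}
Let $F$ be as in \eqref{F} and satisfy {\rm(H2)}. Then for all $\lz>0$, $x_0\in\widetilde\Omega$ and $a\in\R^{dN}$ with $\|a\|^2=2\lz$, there is an $m_\lz$-geodesic ray $\gz$ with $\gz(0)=x_0$ and $\gz(t)=at+o(t)$ as $t\to\infty$.
\end{thm}

The third result shows that decay of the potential alone is not sufficient, and it identifies the exact thresholds. It concerns all solutions of \eqref{ode}, minimizing or not.

\begin{thm}\label{T3}
Let $f:[2,\infty)\to(0,\infty)$ be nonincreasing, and consider the two cases
\[
{\rm(i)}\quad\int_2^\infty\sqrt{f(s)}\,\frac{ds}s=\infty;\qquad\qquad
{\rm(ii)}\quad N\ge3\ \text{ and }\ \int_2^\infty f(s)\,\frac{ds}s=\infty .
\]
In each case there is a potential $W(x)=\sum_{i<j}W_{ij}(x_{ij})$ with the following properties. Each $W_{ij}$ is smooth, vanishes for $|z|\le2$, tends to $0$ at infinity, and satisfies $0\le W_{ij}(z)\le f(|z|)$ for $|z|\ge2$. In case {\rm(ii)} each $W_{ij}$ is central. For every $\kappa\ge0$, the system \eqref{ode} with $F=W+\kappa U$ has no hyperbolic solution, and hence there is no hyperbolic $m_\lz$-geodesic ray for any $\lz>0$.
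\end{thm}

\begin{cor}\label{cor}
Let $f$ be positive and nonincreasing, and consider potentials as in \eqref{F}.
\begin{enumerate}
\item[\rm(a)] The conclusion of Theorem \ref{T1} holds for all $F$ with $F_{ij}\le f(|x_{ij}|)$ at large distances if and only if $\int^\infty\sqrt{f(s)}\,ds/s<\infty$.
\item[\rm(b)] Let $N\ge3$. The same conclusion holds for all \emph{central} $F$ with $F_{ij}\le f(|x_{ij}|)$ at large distances if and only if $\int^\infty f(s)\,ds/s<\infty$.
\item[\rm(c)] If each $F_{ij}$ is a nonincreasing function of $|x_{ij}|$ which tends to $0$ at infinity, then the conclusion of Theorem \ref{T2} holds.
\end{enumerate}
\end{cor}

Indeed, sufficiency in (a) and (b) follows from Theorem \ref{T1}, with $\oz_k=\sqrt{f(2^k)}$ and $\oz_k=f(2^k)$ respectively. Necessity is Theorem \ref{T3} with $\kappa=0$, and (c) is a case of Theorem \ref{T2}. For $f(s)=(\log s)^{-\beta}$, the exact range is thus $\beta>2$ for general potentials and $\beta>1$ for central ones, while attractive central forces allow every $\beta>0$.

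\begin{rem}
The assumption $N\ge3$ in Theorem \ref{T3}(ii) is needed, since two bodies with a decaying central potential can always escape from each other radially. We leave two questions open. We prove optimality only among nonincreasing majorants. We also do not know whether velocities $a\notin\Omega$ are always attained for the oscillating central potentials of Corollary \ref{cor}(b), which need not satisfy \eqref{H2}.
\end{rem}

\section{Outline of the proofs and notation}

As in \cite{LYZ}, we obtain the ray in Theorem \ref{T1} as a limit of geodesics from $x_0$ to distant points of $\R_+a$, and we control these geodesics by a backward induction over dyadic scales. The new ingredient is the estimate on one scale. A direct comparison with a straight segment shows that a potential of size $\oz$ bends a geodesic by $O(\sqrt\oz)$. In Section 4 we match the geodesic with the segment at equal \emph{mutual distances}, separately for each pair of bodies. The main term then becomes an exact derivative, and the bending is only $O(\oz)$. The iteration in Section 5 is of the kind used in Campanato's regularity theory.

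For Theorem \ref{T2} we push whole clusters of bodies away from each other, which gives a one-sided inequality for the velocity. Since the asymptotic speed is fixed by the energy, this inequality is enough. The use of clusters is in the spirit of Derezi\'nski's work on asymptotic velocities \cite{De}.

For Theorem \ref{T3} we use the time $\log t$, in which an escaping orbit obeys a damped equation. This device is known from the study of potentials homogeneous of degree zero \cite{He}; see also \cite{CHS}, where spiralling is caused by a magnetic field. We choose $W$ so that the damped equation reduces to a pendulum, which drags the shape of the configuration in a fixed direction. For central potentials the pendulum comes from a second-order resonance between two mutual distances.

\medskip
We now fix some notation. In Sections 3--6, $\lz>0$ and $x_0\in\widetilde\Omega$ are fixed, and ``geodesic'' means $m_\lz$-geodesic. The basic facts about geodesics are collected in the Appendix. A \emph{modulus} is a positive nonincreasing function that tends to $0$ at infinity. Constants $C,c>0$, moduli, and the meaning of ``$T$ large'' may depend on $F,\lz,x_0,a$ and the masses, but never on the geodesic. For a curve $\gz$ we write
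\[
p(t)=\gz(t)/t .
\]
If $v$ is the mean velocity of $\gz$ on $I=[t_1,t_2]$, then for $t\in I$
\begin{equation}\label{var}
\int_I\|\dot\gz\|^2=|I|\,\|v\|^2+\int_I\|\dot\gz-v\|^2,\qquad
\|\gz(t)-\gz(t_1)-(t-t_1)v\|^2\le|I|\int_I\|\dot\gz-v\|^2 .
\end{equation}
We shall often meet the condition
\begin{equation}\label{flat}
\|\gz(t)-tp(T)\|\le T\ez(T)\qquad\text{for }0\le t\le T .
\end{equation}
It implies that $p(t)$ for $t\in[T/4,T]$, and the mean velocity on any subinterval of $[0,T]$ of length at least $T/4$, lie within $8\ez(T)$ of $p(T)$.

Given $a\in\R^{dN}$, let $B_r$ be the closed ball with centre $a$ and radius $r$. Fix $\rho=\rho(a)>0$ so small that $|b_{ij}-a_{ij}|\le|a_{ij}|/10$ whenever $b\in B_{3\rho}$ and $a_{ij}\ne0$. For such pairs,
\begin{equation}\label{cone}
b_{ij}\cdot b'_{ij}\ge\tfrac12|b_{ij}||b'_{ij}|\qquad\text{for all }b,b'\in B_{3\rho}.
\end{equation}
In particular, if a curve $\xi$ has $\xi(t)/t\in B_{3\rho}$ and $\dot\xi(t)\in B_{3\rho}$, then
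\begin{equation}\label{speed}
c\le\frac d{dt}|\xi_{ij}(t)|\le C .
\end{equation}
Next fix $L=L(a)\ge2$ such that, whenever $a_{ij}\ne0$ and $[2^k,2^{k+1}]$ meets $[\frac1{10}T|a_{ij}|,3T|a_{ij}|]$, we have $T/L\le2^k\le LT$. Set
\[
\oz(T)=\sum_{T/L\le2^k\le LT}\oz_k,\qquad\bar\oz(T)=\sum_{2^k\ge T/L}\oz_k .
\]
Then $\bar\oz$ is a modulus. If $T_l=2^{-l}T_0$, each $\oz_k$ occurs in a bounded number of the sums $\oz(T_l)$, so
\begin{equation}\label{tail}
\sum_{l=0}^J\oz(T_l)\le C\bar\oz(T_J).
\end{equation}

\section{A first estimate for geodesics ending near a ray}

In Sections 3--5 we assume (H1) and fix $a\in\Omega$ with $\|a\|^2=2\lz$.

\begin{lem}\label{coarse}
There is a modulus $\ez$ such that the following hold for $T$ large.
\begin{enumerate}
\item[\rm(i)] For each $b\in B_{2\rho}$ there is a curve $\xi:[0,T]\to\R^{dN}$ from $x_0$ to $Tb$ with
\[A_\lz(\xi)\le T\big(\tfrac12\|b\|^2+\lz+\ez(T)\big).\]
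\item[\rm(ii)] If $\gz:[0,T]\to\R^{dN}$ is a geodesic from $x_0$ with $p(T)\in B_{2\rho}$, then $A_\lz(\gz)\le CT$ and \eqref{flat} holds.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Fix $T_0$ with $\frac9{10}T_0|a_{ij}|\ge2^{k_0}$ for all $i<j$. Since $x_0\in\widetilde\Omega$, some curve of finite action joins $x_0$ to $T_0a$. After an affine change of time it is defined on $[0,T_0]$. Continue it on $[T_0,T]$ with the constant velocity
\[
b'=\frac{Tb-T_0a}{T-T_0}=b+O(1/T)\in B_{3\rho},
\]
and call the resulting curve $\xi$. For $t\ge T_0$, the point $\xi(t)/t$ is a convex combination of $a$ and $b'$. Hence $|\xi_{ij}(t)|\ge\frac9{10}t|a_{ij}|$ and \eqref{speed} holds. By \eqref{Ha},
\[
\int_{T_0}^TF(\xi)\,dt\le\sum_{i<j}\int_{T_0}^T|V_{ij}(\xi_i,\xi_j)|\,dt+C\int_{2^{k_0}}^{CT}f(s)\,ds .
\]
The right-hand side is $o(T)$ uniformly in $b$, because $V_{ij}$ is bounded for $|z-w|\ge2^{k_0}$ and tends to $0$, and because $\oz_k\to0$. The kinetic part of the action is $\frac12T\|b\|^2+O(1)$.

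(ii) Apply (i) with $b=p(T)$. Minimality gives $A_\lz(\gz)\le CT$ and, since $F\ge0$,
\[
\int_0^T\|\dot\gz\|^2\le T\|b\|^2+2T\ez(T).
\]
The mean velocity of $\gz$ is $v=b-x_0/T$. So \eqref{var} gives first $\int_0^T\|\dot\gz-v\|^2\le2T\ez(T)+C$, and then \eqref{flat} with a larger modulus.
\end{proof}

\section{A key estimate for the velocity of geodesics}

\begin{lem}\label{key}
Let $T$ be large, and let $\gz:[0,T]\to\R^{dN}$ be a geodesic from $x_0$ with $p(T)\in B_{2\rho}$. Let $v$ be its mean velocity on $I=[T/4,T]$. Then
\[
e:=\Big(\frac1T\int_I\|\dot\gz-v\|^2\,dt\Big)^{1/2}\le C\oz(T).
\]
\end{lem}

\begin{proof}
Let $\xi$ be the affine curve which agrees with $\gz$ at the endpoints of $I$, and put $h=\gz-\xi$. Then $\dot\xi=v$, and $\|h\|\le Te$ on $I$ by \eqref{var}. Comparing $\gz$ with $\xi$ on $I$, we get
\begin{equation}\label{min}
\frac12Te^2\le\sum_{i<j}\int_I\big[F_{ij}(\xi_i,\xi_j)-F_{ij}(\gz_i,\gz_j)\big]dt .
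\end{equation}
Let $I^*=[T/8,2T]$. By Lemma \ref{coarse}(ii) we have $\|h\|\le CT\ez(T)$ on $I$. By the same lemma, for $T$ large, $v\in B_{3\rho}$ and $\xi(t)/t\in B_{3\rho}$ for all $t\in I^*$. Fix a pair $i<j$ and set
\[
R(t)=|\xi_{ij}(t)|,\qquad r(t)=|\gz_{ij}(t)| .
\]

{\it Step 1. Matching the mutual distances.} On $I^*$ we have $R\ge cT$, $c\le\dot R\le C$ and $|\ddot R|\le C/T$. Since $|r-R|\le CT\ez(T)$ on $I$, we have $r(I)\subset R(I^*)$ for $T$ large. So we may define
\[
\theta=R^{-1}\circ r:I\to I^* .
\]
This function is absolutely continuous and fixes both endpoints of $I$. We claim that
\begin{equation}\label{theta}
|\theta(t)-t|\le CTe,\qquad|\dot\theta(t)-1|\le C\big(\|\dot h(t)\|+e\big)\quad\text{for almost all }t\in I .
\end{equation}
The first bound follows from $|r-R|\le C\|h\|$. For the second, write
\[
\dot r-\dot R=\frac{\gz_{ij}}{|\gz_{ij}|}\cdot\dot h_{ij}+\Big(\frac{\gz_{ij}}{|\gz_{ij}|}-\frac{\xi_{ij}}{|\xi_{ij}|}\Big)\cdot v_{ij}=O\big(\|\dot h\|+e\big).
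\]
Also $|\dot R(t)-\dot R(\theta(t))|\le Ce$ by the first bound. Since $\dot\theta(t)=\dot r(t)/\dot R(\theta(t))$, the claim follows.

{\it Step 2. The contribution of $V_{ij}$.} Let $V_0$ be one of the values of $V_{ij}(\xi_i,\xi_j)$ on $I^*$, and set $g(s)=V_{ij}(\xi_i(s),\xi_j(s))-V_0$. By \eqref{Hb} and the choice of $L$, we have $|g|\le\oz(T)$ on $I^*$. Since $\theta$ fixes the endpoints of $I$,
\begin{equation}\label{null}
\int_Ig(t)\,dt=\int_Ig(\theta(t))\,\dot\theta(t)\,dt .
\end{equation}
No monotonicity of $\theta$ is needed here. The identity holds for continuous $g$ by the chain rule, and it extends to bounded Borel $g$ by the monotone class theorem.

The pairs $(\gz_i(t),\gz_j(t))$ and $(\xi_i(\theta(t)),\xi_j(\theta(t)))$ have the same mutual distance. By \eqref{theta} they differ by at most $CTe$. Thus \eqref{Hc} gives
\[
\big|V_{ij}(\gz_i(t),\gz_j(t))-V_0-g(\theta(t))\big|\le C\oz(T)e .
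\]
Together with \eqref{null}, \eqref{theta} and the Cauchy--Schwarz inequality, this yields
\[
\int_I\big[V_{ij}(\xi_i,\xi_j)-V_{ij}(\gz_i,\gz_j)\big]dt\le\int_Ig(\theta)(\dot\theta-1)\,dt+CT\oz(T)e\le CT\oz(T)e .
\]

{\it Step 3. Conclusion.} Since $\dot R\ge c$, the second part of \eqref{Ha} gives $\int_If(R(t))\,dt\le CT\oz(T)^2$. In \eqref{min}, use the upper bound of \eqref{Ha} along $\xi$ and its lower bound along $\gz$. We obtain $e^2\le C\oz(T)e+C\oz(T)^2$, and hence $e\le C\oz(T)$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

We first iterate Lemma \ref{key}.

\begin{lem}\label{iter}
There are a modulus $\eta$ and a time $T_*$, with $\eta(T_*)\le\rho$, such that every geodesic $\gz:[0,\sigma]\to\R^{dN}$ from $x_0$ with $p(\sigma)\in B_\rho$ satisfies
\[
\|p(t)-p(\sigma)\|\le\eta(t)\qquad\text{for }T_*\le t\le\sigma .
\]
\end{lem}

\begin{proof}
Let $T_l=2^{-l}\sigma$, and let $v_l$ be the mean velocity on $[T_l/4,T_l]$. Suppose that $T_J$ is large and that $p(T_l)\in B_{2\rho}$ for $0\le l\le J$. The intervals defining $v_l$ and $v_{l+1}$ overlap in $[T_l/4,T_l/2]$. Averaging over the overlap and applying Lemma \ref{key} twice, we get
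\[
\|v_{l+1}-v_l\|\le C\big(\oz(T_l)+\oz(T_{l+1})\big)\qquad\text{for }l<J .
\]
By \eqref{flat}, $\|v_0-p(\sigma)\|\le C\ez(\sigma)$, and $\|p(t)-v_J\|\le C\ez(T_J)$ for $t\in[T_{J+1},T_J]$. For such $t$, \eqref{tail} therefore gives
\[
\|p(t)-p(\sigma)\|\le C\ez(T_J)+C\bar\oz(T_J)=:\eta(T_J)\le\eta(t).
\]
The modulus $\eta$ does not depend on $J$. Choose $T_*$ large with $\eta(T_*)\le\rho$. If $T_J\ge T_*$, the last estimate shows that $p(T_{J+1})\in B_{2\rho}$. The lemma follows by induction on $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
For large $n$, let $\gz_n:[0,\sigma_n]\to\R^{dN}$ be a geodesic from $x_0$ to $na$. By Lemma \ref{coarse}(i) with $b=a$ and $T=n$,
\[
\frac{\|na-x_0\|^2}{2\sigma_n}+\lz\sigma_n\le A_\lz(\gz_n)\le2\lz n+o(n).
\]
Since $\|a\|^2=2\lz$, this gives $n/\sigma_n+\sigma_n/n\le2+o(1)$. Hence $\sigma_n/n\to1$ and $\gz_n(\sigma_n)/\sigma_n\to a$. For large $n$, Lemma \ref{iter} yields
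\[
\Big\|\frac{\gz_n(t)}t-\frac{\gz_n(\sigma_n)}{\sigma_n}\Big\|\le\eta(t)\le\rho\qquad\text{for }T_*\le t\le\sigma_n,
\]
and then Lemma \ref{coarse}(ii) gives $A_\lz(\gz_n|_{[0,t]})\le Ct$ for these $t$. By Lemma \ref{limit}, a subsequence converges locally uniformly to a curve $\gz$ with $\gz(0)=x_0$ and $\|\gz(t)/t-a\|\le\eta(t)$ for $t\ge T_*$. In particular $\gz(t)\in\Omega$ for $t\ge T_*$, so $F$ is bounded near $\gz(t)$. By the same lemma, $\gz$ is a geodesic ray.
\end{proof}

\section{Geodesics in arbitrary directions and proof of Theorem \ref{T2}}

In this section we assume (H2). Call a pair $i<j$ \emph{singular} if $\Phi_{ij}(z)\to\infty$ as $z\to0$. For a singular pair, $\Phi_{ij}$ is bounded outside every neighbourhood of $0$. The other $\Phi_{ij}$ are bounded on $\R^d$. In particular, $F$ is bounded near every point at which it is finite. Consider the closed set
\[
G=\{x:F(x)\le3\lz\}\cup\{x_0\}.
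\]
The first lemma replaces the estimates for Ma\~n\'e's potential that are used in the Newtonian case \cite{Ma,MV}.

\begin{lem}\label{dist}
There is a nondecreasing function $\Psi$, with $\Psi(r)=o(r)$ as $r\to\infty$, such that
\[
m_\lz(x,y)\le\sqrt{2\lz}\,\|x-y\|+\Psi(\|x-y\|)\qquad\text{for all }x,y\in G .
\]
\end{lem}

\begin{proof}
The point $x_0$ is at finite $m_\lz$-distance from some fixed point of $\Omega\cap\{F\le3\lz\}$. By the triangle inequality we may therefore assume that $F(x),F(y)\le3\lz$. Then $|x_{ij}|,|y_{ij}|\ge c$ for every singular pair.

Put $r=\|x-y\|$ and $R=1+\sqrt r$. Consider in $\R^d$ the lines $\R x_{ij}$ and $\R y_{ij}$ for the singular pairs, and, for all pairs $i<j$, the lines or points
\[
\frac{x_{ij}+\R(y_{ij}-x_{ij})}{(j-i)R}.
\]
There are at most $2N^2$ of these sets. Since $d\ge2$, a volume count gives a point $z$ of the unit ball whose distance to each of them is at least a constant $c_1=c_1(N,d)>0$. Define $b\in\R^{dN}$ by $b_i=iRz$, and follow the polygon with vertices $x,\ x+b,\ y+b,\ y$ at speed $\sqrt{2\lz}$.

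The sine of the angle between $z$ and $x_{ij}$, or $y_{ij}$, is at least $c_1$ for every singular pair. So on the first and third sides these pairs stay at distance at least $cc_1$, and $F\le C$ there. These two sides have length at most $CR$. On the second side all mutual distances are at least $c_1R$. Hence
\[
m_\lz(x,y)\le\sqrt{2\lz}\,r+CR+Cr\sum_{i<j}\sup_{|w|\ge c_1R}\Phi_{ij}(w).
\]
The last two terms are locally bounded in $r$ and are $o(r)$, which proves the lemma.
\end{proof}

Let $\mathcal G$ be the family of all geodesics $\gz:[0,\sigma]\to\R^{dN}$ with $\gz(0)=x_0$ and $\gz(\sigma)\in G$.

\begin{lem}\label{coarse2}
Every $\gz\in\mathcal G$ satisfies $A_\lz(\gz|_{[0,T]})\le C(T+1)$ for $0<T\le\sigma$. Moreover, there is a modulus $\ez$ such that, for $1\le T\le\sigma$, \eqref{flat} holds and $\big|\|p(T)\|-\sqrt{2\lz}\big|\le\ez(T)$.
\end{lem}

\begin{proof}
Let $(t_1,t_2)$ be a component of $\{t:\gz(t)\notin G\}$, and let $l$ be the length of $\gz|_{[t_1,t_2]}$ for the norm $\|\cdot\|$. On this interval the integrand of $A_\lz$ is at least $\frac12\|\dot\gz\|^2+4\lz\ge2\sqrt{2\lz}\,\|\dot\gz\|$. Both endpoints of the arc lie in $G$, so Lemma \ref{dist} gives
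\[
2\sqrt{2\lz}\,l\le A_\lz(\gz|_{[t_1,t_2]})\le\sqrt{2\lz}\,l+\Psi(l).
\]
Thus the length and the action of every such arc are at most $C$.

Let $D=\|\gz(T)-x_0\|$. Applying Lemma \ref{dist} at the last time $t\le T$ with $\gz(t)\in G$, we obtain
\begin{equation}\label{up}
A_\lz(\gz|_{[0,T]})\le\sqrt{2\lz}\,D+\Psi(D+C)+C .
\end{equation}
Let $v$ be the mean velocity on $[0,T]$. From \eqref{up}, \eqref{var} and $F\ge0$,
\[
\frac T2\Big(\frac DT-\sqrt{2\lz}\Big)^2+\frac12\int_0^T\|\dot\gz-v\|^2\le\Psi(D+C)+C .
\]
The right-hand side is at most $C(D+1)$, which forces $D\le C(T+1)$. It is then $o(T)$, uniformly in $\gz$. All the assertions now follow from \eqref{up} and \eqref{var}.
\end{proof}

For $a$ with $\|a\|^2=2\lz$, let $E_a=\{b\in\R^{dN}:b_{ij}=0\text{ whenever }a_{ij}=0\}$.

\begin{lem}\label{oneside}
There is a modulus $\eta$, depending on $a$, with the following property. If $\gz\in\mathcal G$, $t_1$ is large, and $p(t)\in B_\rho$ for $t_1\le t\le t_2$, then
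\[
\la p(t_2)-p(t_1),b\ra\le\eta(t_1)\qquad\text{for all }b\in E_a\cap B_\rho .
\]
\end{lem}

\begin{proof}
Let $T_l=2^{-l}t_2$, and choose $J$ with $T_{J+1}<t_1\le T_J$. Let $v_l$ be the mean velocity on $[T_{l+1},T_l]$. Fix $l\le J$, and write $T=T_l$ and $s=\oz(T)>0$. By \eqref{flat}, $p(t)\in B_{2\rho}$ on $[T/4,T]$.

Let $\varphi$ be the piecewise affine function on $[T/4,T]$ with the values $0,T,0$ at $T/4,T/2,T$. We compare $\gz$ with $\gz+s\varphi b$. The pairs with $a_{ij}=0$ contribute equally to both actions, because $b_{ij}=0$. For the other pairs, \eqref{cone} allows us to apply \eqref{H2} with $z=\gz_{ij}(t)$ and $h=s\varphi(t)b_{ij}$; here $|h|\le|z|$ because $s$ is small. Hence the potential increases by at most $Cs^2$ at each time. Since $\int\dot\varphi\,\dot\gz\,dt=T(v_{l+1}-v_l)$, minimality gives
\[
0\le sT\la v_{l+1}-v_l,b\ra+CTs^2,\qquad\text{that is,}\qquad\la v_l-v_{l+1},b\ra\le C\oz(T_l).
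\]
Summing over $0\le l\le J$ and using \eqref{tail}, we get $\la v_0-v_{J+1},b\ra\le C\bar\oz(t_1)$. By \eqref{flat}, both $\|v_0-p(t_2)\|$ and $\|v_{J+1}-p(t_1)\|$ are at most $C\ez(t_1)$.
\end{proof}

\begin{lem}\label{cauchy}
For each $\dz>0$ there is $T_\dz$ such that $\|p(t)-p(t')\|\le\dz$ for all $\gz\in\mathcal G$ and all $T_\dz\le t\le t'\le\sigma$.
\end{lem}

\begin{proof}
Suppose not. Then there are $\gz_n\in\mathcal G$ and intervals $I_n$, with $\min I_n\to\infty$, such that the arcs $p_n(I_n)$ have diameter greater than $\dz$, where $p_n(t)=\gz_n(t)/t$. Let $\Lambda$ be the set of all limit points of sequences $p_n(s_n)$ with $s_n\in I_n$. By Lemma \ref{coarse2}, $\Lambda$ is a nonempty subset of the sphere of radius $\sqrt{2\lz}$.

Choose $a\in\Lambda$ for which the number of pairs with $a_{ij}\ne0$ is largest. Any $b\in B_\rho$ has $b_{ij}\ne0$ whenever $a_{ij}\ne0$. So the choice of $a$ gives $\Lambda\cap B_\rho\subset E_a$.

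Let $r=\min\{\rho,\dz/2\}$. Along a subsequence, $p_n(s_n)\to a$ for some $s_n\in I_n$. The arc $p_n(I_n)$ is not contained in $B_r$. Hence there is $s_n'\in I_n$ such that $\|p_n(s_n')-a\|=r$ and $p_n$ stays in $B_r$ between $s_n$ and $s_n'$. Passing to a further subsequence, we may assume that $s_n'-s_n$ has constant sign and that $p_n(s_n')\to a'$. Then $a'\in E_a\cap B_\rho$, $\|a'\|=\|a\|$ and $\|a'-a\|=r$. Therefore
\[
\la a'-a,a'\ra=\la a-a',a\ra=r^2/2>0 .
\]
If $s_n<s_n'$, Lemma \ref{oneside} with $b=a'$ gives $\la a'-a,a'\ra\le0$ in the limit. If $s_n'<s_n$, the same lemma with $b=a$ gives $\la a-a',a\ra\le0$. Both cases are contradictory.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Fix any $a^\circ\in\Omega$ and let $y_n=na+\sqrt n\,a^\circ$. All mutual distances of $y_n$ tend to infinity, so $y_n\in G\cap\Omega$ for large $n$. Let $\gz_n:[0,\sigma_n]\to\R^{dN}$ be a geodesic from $x_0$ to $y_n$. Since $A_\lz(\gz_n)\ge\sqrt{2\lz}\,\|y_n-x_0\|$, Lemma \ref{coarse2} shows that $\sigma_n\to\infty$ and $\|y_n\|/\sigma_n\to\sqrt{2\lz}$. Hence $\gz_n(\sigma_n)/\sigma_n\to a$.

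By Lemmas \ref{coarse2} and \ref{limit}, a subsequence converges to a curve $\gz$ of locally finite action. For almost every $t$ we have $F(\gz(t))<\infty$, and so $F$ is bounded near $\gz(t)$. Thus $\gz$ is a geodesic ray from $x_0$. Finally, Lemma \ref{cauchy} with $t'=\sigma_n$ gives, in the limit, $\|\gz(t)/t-a\|\le\dz$ for all $t\ge T_\dz$.
\end{proof}

\section{Potentials without hyperbolic motions: proof of Theorem \ref{T3}}

We begin with a lemma on the damped pendulum with constant torque.

\begin{lem}\label{pend}
Given $K\ne0$ and $B>0$, there are $c_0,\ez_0>0$ with the following property. Let $u,q$ be $C^1$ functions on an interval $I$ of length $1$, with $|q|\le B$. Suppose that the integrals of
\begin{equation}\label{err}
u'-1-q\qquad\text{and}\qquad q'+q-K\sin u
\end{equation}
over every subinterval of $I$ are at most $\ez_0$ in absolute value. Then
\[
H(\tau)=u-\tau+q+\tfrac12q^2+K\cos u
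\]
decreases by at least $c_0$ between the endpoints of $I$.
\end{lem}

\begin{proof}
Suppose first that both expressions in \eqref{err} vanish. Then
\[
H'=q+(K\sin u-q)(1+q)-K(1+q)\sin u=-q^2 .
\]
The function $q$ cannot vanish identically on $I$, since this would give both $u'\equiv1$ and $\sin u\equiv0$. The initial data with $|q|\le B$ and $u$ taken modulo $2\pi$ form a compact set. Hence $\int_Iq^2\ge2c_0>0$ for all the corresponding solutions. In general, Gronwall's inequality shows that $(u,q)$ stays within $C\ez_0$ of the exact solution with the same initial data. It suffices to take $\ez_0$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
There are five steps. From now on $j$ denotes the index of a scale.

\medskip
{\it Step 1. Construction of $W$.} Let $\tilde f=\sqrt{f/2}$ in case (i) and $\tilde f=f/2$ in case (ii). Set
\[
S_j=2^j,\qquad\dz_j=\min\big\{\tilde f(e^{S_{j+1}}),\,S_j^{-1}\big\},\qquad\mathcal J=\{j\ge10:\dz_j\ge S_j^{-2}\}.
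\]
By hypothesis $\int^\infty\tilde f(e^s)\,ds=\infty$. Since $\tilde f$ is nonincreasing, $\sum_jS_j\tilde f(e^{S_{j+1}})=\infty$. It follows that $\sum_jS_j\dz_j=\infty$, and the indices outside $\mathcal J$ contribute only a finite amount to this sum. So we can divide $\{j\ge10\}$ into consecutive finite blocks, on each of which
\begin{equation}\label{block}
\sum_{j\in\mathcal J\cap\,\text{block}}S_j\dz_j\ge1 .
\end{equation}
Assign to the blocks the types $\nu=1$ and $\nu=2$ alternately.

Choose smooth functions $0\le\zeta_j\le1$, supported in $[\frac54S_j,\frac74S_j]$ and equal to $1$ on $[\frac54S_j+1,\frac74S_j-1]$, with $|\zeta_j'|\le2$. Let $j\in\mathcal J$ lie in a block of type $\nu$, and write $\dz=\dz_j$.

In case (i), let $x_{12}^\nu$ be the $\nu$-th coordinate of $x_{12}$, and define
\[
\ell=\log|x_{12}|,\qquad\chi=\frac{x_{12}^\nu}{|x_{12}|},\qquad W_j=\dz^2\zeta_j(\ell)\big[1+\cos(\chi/\dz+\ell)\big].
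\]
In case (ii), define
\[
\ell_1=\log|x_{12}|,\qquad\ell=\ell_2=\log|x_{\nu3}|,\qquad\chi=\ell_2-\ell_1,\qquad W_j=g_1(\ell_1)+g_2(\ell_2),
\]
where
\[
g_\alpha(s)=\dz\,\zeta_j(s)\,[1+\cos(M_\alpha s)],\qquad M_1=1/\dz,\quad M_2=1/\dz+1 .
\]
Let $W=\sum_{j\in\mathcal J}W_j$. For each pair of bodies, different $j$ use disjoint ranges of the mutual distance. On the $j$-th range the pair potential is at most $f(e^{S_{j+1}})$, and the distance is less than $e^{S_{j+1}}$. Since also $\dz_j\to0$, the pair potentials have the stated properties.

Suppose that $x(t)=at+o(t)$, with $a\in\Omega$, solves \eqref{ode} for $F=W+\kappa U$ and large $t$. Put
\[
K=-\|\nabla\chi(a)\|^2\ \text{ in case (i)},\qquad K=\tfrac12\la\nabla\ell_1(a),\nabla\ell_2(a)\ra\,\|\nabla\chi(a)\|^2\ \text{ in case (ii)}.
\]
Then $K\ne0$ for at least one $\nu$. In case (i), $K=0$ only if $a_{12}$ is parallel to the $\nu$-th axis. In case (ii), $\nabla\chi(a)\ne0$, and $\la\nabla\ell_1(a),\nabla\ell_2(a)\ra$ is a positive multiple of $a_{12}\cdot a_{13}$ for $\nu=1$ and of $a_{21}\cdot a_{23}$ for $\nu=2$. These two numbers have sum $|a_{12}|^2>0$.

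Fix such a $\nu$. Below, $j$ is large and lies in a block of type $\nu$. Constants may depend on the solution but not on $j$, and $o(1)$ refers to $j\to\infty$.

\medskip
{\it Step 2. Logarithmic time.} Let $\tau=\log t$, and denote $d/d\tau$ by a prime. Put $p=x/t$ and $y=p'=\dot x-x/t$. Then $p\to a$, and $y$ is bounded by conservation of energy. Since $t\nabla U(x)=e^{-\tau}\nabla U(p)$,
\begin{equation}\label{damp}
y'+y=t\nabla W(x)+O(e^{-\tau}).
\end{equation}
The logarithm of each mutual distance is $\tau+O(1)$. Hence there is a constant $C_0$ such that $\nabla W(x)=0$ for $\tau\in[\frac78S_j+C_0,\frac54S_j-C_0]$, for all large $j$. For $\tau\in[S_j,S_{j+1}]$ only $W_j$ can act. On the interval
\[
P_j=[\tfrac54S_j+C_0,\tfrac74S_j-C_0]
\]
its cutoff factors are identically $1$.

Call an interval $[\tau_0,\tau_1]$ \emph{free} if $\nabla W(x)=0$ on it. On a free interval, \eqref{damp} gives
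\begin{equation}\label{free}
\|y(\tau)\|\le e^{\tau_0-\tau}\|y(\tau_0)\|+C\tau e^{-\tau},\qquad\int_{\tau_0}^{\tau_1}\|y\|\,d\tau\le\|y(\tau_0)\|+C\tau_0e^{-\tau_0}.
\end{equation}
In particular $\|y(S_j)\|\le Ce^{-S_j/8}$. Write $\Delta_j=\chi(p(S_{j+1}))-\chi(p(S_j))$. If $j\notin\mathcal J$, the whole interval $[S_j,S_{j+1}]$ is free, so
\begin{equation}\label{idle}
|\Delta_j|\le Ce^{-S_j/8}.
\end{equation}

Now let $j\in\mathcal J$ and $\dz=\dz_j$. Then $e^{-S_j/8}=o(\dz^2)$. Define
\[
u=\chi(p)/\dz+\tau+\ell(p).
\]
We claim that
\begin{equation}\label{apriori}
\|y\|\le C\dz\qquad\text{on }[S_j,S_{j+1}].
\end{equation}
We also claim that there is a $C^1$ function $q$ on $P_j$, with $|q|\le C$, such that the two expressions in \eqref{err} have integrals $o(1)$, uniformly over the subintervals of $P_j$ of length at most $1$.

\medskip
{\it Step 3. Proof of the claims in case {\rm(i)}.} The gradients of $\chi$ and $\ell$ are homogeneous of degree $-1$, and $\chi(x)/\dz+\ell(x)=u$. So \eqref{damp} becomes
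\[
y'+y=-\dz\,\zeta_j(\ell(x))\sin u\;\nabla\chi(p)+O(\dz^2).
\]
This gives \eqref{apriori}. Let $q=\la\nabla\chi(a),y\ra/\dz$. Since $p\to a$, on $P_j$ we have $u'=1+q+o(1)$ and $q'+q=K\sin u+o(1)$.

\medskip
{\it Step 4. Proof of the claims in case {\rm(ii)}.} For $\alpha=1,2$ set
\[
n_\alpha=\nabla\ell_\alpha(p),\qquad\phi_\alpha=\ell_\alpha(x)=\tau+\ell_\alpha(p),\qquad\mu_\alpha=\phi_\alpha'=1+\la n_\alpha,y\ra .
\]
Then \eqref{damp} reads
\[
y'+y=\sum_\alpha\frac{dg_\alpha}{ds}(\phi_\alpha)\,n_\alpha+O(\dz^2),\qquad|g_\alpha|\le2\dz,\quad\Big|\frac{dg_\alpha}{ds}\Big|\le C .
\]
In particular $y'=O(1)$. As long as $\|y\|$ is below a small fixed constant, we have $\mu_\alpha\in[\frac12,2]$ and $(n_\alpha/\mu_\alpha)'=O(1)$. The function
\[
Y=y-\sum_\alpha g_\alpha(\phi_\alpha)\frac{n_\alpha}{\mu_\alpha}=y+O(\dz)
\]
then satisfies
\begin{equation}\label{Y}
Y'=-y-\sum_\alpha g_\alpha(\phi_\alpha)\Big(\frac{n_\alpha}{\mu_\alpha}\Big)'+O(\dz^2).
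\end{equation}
Thus $Y'+Y=O(\dz)$. Since $y(S_j)=O(\dz)$, a continuity argument proves \eqref{apriori}.

We now work on $P_j$. Let $\vartheta_\alpha=M_\alpha\phi_\alpha$, so that $u=\vartheta_2-\vartheta_1$. By \eqref{apriori},
\[
\mu_\alpha=1+O(\dz),\qquad n_\alpha'=O(\dz),\qquad y'=-\sum_\beta\sin\vartheta_\beta\,n_\beta+O(\dz).
\]
Consequently
\[
\Big(\frac{n_\alpha}{\mu_\alpha}\Big)'=-\la n_\alpha,y'\ra n_\alpha+O(\dz)=\sum_\beta\sin\vartheta_\beta\,\la n_\alpha,n_\beta\ra n_\alpha+O(\dz).
\]
Set $Z=Y/\dz+n_1+n_2$, which is bounded. The definition of $Y$ and \eqref{Y} give
\begin{align}
y/\dz&=Z+\sum_\alpha\cos\vartheta_\alpha\,n_\alpha+O(\dz),\label{yZ}\\
Z'+Z&=-\sum_\alpha\cos\vartheta_\alpha\,n_\alpha-\sum_{\alpha,\beta}(1+\cos\vartheta_\alpha)\sin\vartheta_\beta\,\la n_\alpha,n_\beta\ra n_\alpha+O(\dz).\label{Z}
\end{align}
In these formulas we may replace $n_\alpha$ by the constant vector $\bar n_\alpha=\nabla\ell_\alpha(a)$, at the cost of an error $o(1)$.

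Call a term \emph{fast} if it is a constant multiple of $\sin\vartheta$ or $\cos\vartheta$, where $\vartheta$ is one of $\vartheta_\alpha$, $2\vartheta_\alpha$, $\vartheta_1+\vartheta_2$. For each of these phases $\dz\vartheta'=k+O(\dz)$ with $k\in\{1,2\}$. Thus $\cos\vartheta=(\dz/k)(\sin\vartheta)'+O(\dz)$, and similarly for $\sin\vartheta$. So a fast term has integral $O(\dz)$ over any interval of length at most $1$. The only terms in the sums in \eqref{Z} that are not fast come from
\[
\cos\vartheta_1\sin\vartheta_2=\tfrac12\sin(\vartheta_1+\vartheta_2)+\tfrac12\sin u,\qquad
\cos\vartheta_2\sin\vartheta_1=\tfrac12\sin(\vartheta_1+\vartheta_2)-\tfrac12\sin u .
\]
Therefore
\[
Z'+Z=\tfrac12\la\bar n_1,\bar n_2\ra\sin u\,(\bar n_2-\bar n_1)+\text{fast terms}+o(1).
\]
Let $q=\la\bar n_2-\bar n_1,Z\ra$, and recall that $\bar n_2-\bar n_1=\nabla\chi(a)$. Then
\[
q'+q=K\sin u+\text{fast terms}+o(1).
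\]
By \eqref{yZ} we also have
\[
u'=1+\la n_2-n_1,y/\dz\ra+O(\dz)=1+q+\text{fast terms}+o(1).
\]
This proves the claims.

\medskip
{\it Step 5. The drift of $\chi$.} For large $j\in\mathcal J$, Lemma \ref{pend} applies on every unit subinterval of $P_j$, with $c_0$ independent of $j$. Here $H=\chi(p)/\dz+O(1)$, and $P_j$ has length $S_j/2-2C_0$. So $\chi(p)$ decreases across $P_j$ by at least $\dz(c_0S_j/2-C)$.

The rest of $[S_j,S_{j+1}]$ consists of two free intervals and two intervals of bounded length. On these, $\chi(p)$ changes by at most $C\dz$, by \eqref{free} and \eqref{apriori}. Hence
\[
\Delta_j\le-\tfrac14c_0S_j\dz_j\qquad\text{for all large }j\in\mathcal J\text{ in blocks of type }\nu .
\]
Together with \eqref{block} and \eqref{idle}, this shows that $\chi(p)$ decreases by at least $c_0/8$ across every sufficiently late block of type $\nu$. There are infinitely many such blocks, whereas $\chi(p)\to\chi(a)$. This contradiction completes the proof.
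\end{proof}

\appendix
\section{Basic facts on $m_\lz$-geodesics}

Let $F$ be as in \eqref{F}. We have used the following standard facts, which are proved in \cite[Lemmas A.2--A.4]{LYZ}. They are written there for unit masses, and the proofs are the same for the mass product.

\begin{lem}
Any two distinct points of $\widetilde\Omega$ are joined by an $m_\lz$-geodesic. Every restriction of an $m_\lz$-geodesic $\gz$ to a subinterval is again an $m_\lz$-geodesic, and $\frac12\|\dot\gz\|^2-F(\gz)=\lz$ almost everywhere. If $F\in C^2(\Omega)$, then $\gz$ solves \eqref{ode} on every open interval on which it has no collisions.
\end{lem}

The passage to the limit follows \cite[Section 8]{LYZ}. We include it because in Theorem \ref{T2} the limit curve may have collisions at arbitrarily large times.

\begin{lem}\label{limit}
Let $\gz_n:[0,\sigma_n]\to\R^{dN}$ be $m_\lz$-geodesics from $x_0$. Suppose that $\sigma_n\to\infty$ and that $\limsup_nA_\lz(\gz_n|_{[0,T]})<\infty$ for every $T>0$. Then a subsequence converges locally uniformly to a curve $\gz$ of locally finite action. If there are arbitrarily large $T$ such that $F$ is bounded in a neighbourhood of $\gz(T)$, then $\gz$ is an $m_\lz$-geodesic ray.
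\end{lem}

\begin{proof}
The curves are bounded in $H^1([0,T])$ for every $T$. By a diagonal argument, a subsequence converges to some $\gz$, uniformly and weakly in $H^1$ on each $[0,T]$. Weak lower semicontinuity of the kinetic term, lower semicontinuity of $F$, and Fatou's lemma give
\[
A_\lz(\gz|_{[0,T]})\le\liminf_nA_\lz(\gz_n|_{[0,T]})=\liminf_nm_\lz(x_0,\gz_n(T)).
\]
If $F$ is bounded near $\gz(T)$, a straight segment shows that $m_\lz(\gz(T),\gz_n(T))\to0$. The right-hand side then equals $m_\lz(x_0,\gz(T))$, so $\gz|_{[0,T]}$ is a geodesic. Since restrictions of geodesics are geodesics, the lemma follows.
\end{proof}

\end{document}
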